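\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbf M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Menger manifold C*-diagonals in all classifiable C*-algebras}
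\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every unital classifiable C*-algebra, whether stably finite or purely infinite and whatever its K-theory, has continuum many pairwise non-conjugate C*-diagonals whose spectrum is the Menger curve. For non-unital classifiable C*-algebras the same holds, with spectrum the complement in the Menger curve of any prescribed non-empty closed non-locally-separating set. The groupoid models are untwisted. In particular, every classifiable C*-algebra has a C*-diagonal with one-dimensional spectrum, which is the best possible general bound.
\end{abstract}

\maketitle

\section{Introduction}

Elliott's programme has led to a classification, by K-theory and traces, of the separable simple nuclear $\mathcal Z$-stable C*-algebras which satisfy the UCT (see \cite{Ror,CGSTW,GL} and the references there). We call these C*-algebras \emph{classifiable}. C*-diagonals link them to topological dynamics. By \cite{Kum,Ren}, a C*-diagonal presents the ambient algebra as the C*-algebra of a twisted principal \'etale groupoid, whose unit space is the spectrum of the diagonal.

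Every classifiable C*-algebra is now known to have a C*-diagonal. This is due to Li \cite{Li20} in the stably finite case. In the purely infinite case it is due to Evington and Sibbel \cite{ES} and, independently, to Oyetunbi and Yang \cite{OY}. Ivanov and Raad \cite{IR} constructed untwisted groupoid models in the stably finite case. Much less is known about the possible spectra. Those in \cite{Li20} have dimension up to three, and at least two if there is torsion in K-theory. Those in \cite{ES,OY} are finite-dimensional, with a general bound of $11$ in \cite{OY}. More is known for particular algebras, such as Cuntz algebras \cite{SW,ES2} and $\mathcal Z$ \cite{OW}.

The work closest to ours is \cite{Li22}. There Li considers stably finite classifiable C*-algebras with torsion-free $K_0$ and trivial $K_1$. In the unital ones he finds continuum many C*-diagonals whose spectrum is the Menger curve $\M$. In the stably projectionless ones with continuous scale he does the same for $\M$ minus a Cantor set. This suggests the following.

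\begin{question}\label{q}
Does every classifiable C*-algebra have a C*-diagonal with one-dimensional spectrum? Does $\M$ occur as a spectrum in every unital one?
\end{question}

Our main results answer both parts positively. A closed set $Z\subseteq\M$ is \emph{non-locally-separating}, or a \emph{Z-set}, if $U\setminus Z$ is non-empty and connected for every non-empty connected open $U\subseteq\M$.

\begin{theorem}\label{main1}
Every unital classifiable C*-algebra has continuum many pairwise non-conjugate C*-diagonals with spectrum homeomorphic to $\M$.
\end{theorem}

\begin{theorem}\label{main2}
Let $Z\subseteq\M$ be a non-empty Z-set. Every non-unital classifiable C*-algebra has continuum many pairwise non-conjugate C*-diagonals with spectrum homeomorphic to $\M\setminus Z$.
\end{theorem}

Thus the hypotheses in \cite{Li22} on $K_0$, on $K_1$, on the scale and on finiteness can all be dropped. All our twists are trivial, which gives the following.

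\begin{corollary}
Every classifiable C*-algebra is the reduced C*-algebra of a principal \'etale groupoid whose unit space is connected, locally connected and one-dimensional.
\end{corollary}

The dimension cannot be lowered in general, because a zero-dimensional spectrum produces non-trivial projections and $\mathcal Z$ has none. We do not address which classifiable C*-algebras have C*-diagonals with zero-dimensional spectrum.

Let us describe the proof. The building blocks in \cite{Li22} are one-dimensional NCCW complexes, whose $K_0$-groups are torsion-free. We use groupoids whose unit space is still a finite graph, but whose isotropy groups are all $\Z$. The isotropy supplies the missing K-theory without raising the dimension. The connecting maps make it act with longer and longer periods, so the limit groupoid is principal. Our way of prescribing the invariant descends from Elliott \cite{Ell}. We take from \cite{Li20,Li22} the passage to the limit, and the idea of creating connections by adding one summand to both boundary maps and changing the gluing. The resulting inverse systems of graphs resemble those in \cite{PS}.

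In the purely infinite case we form a Toeplitz--Pimsner algebra over a stably projectionless model, in the spirit of Kumjian \cite{Kum2}. As in \cite{BCSS,SW,ES}, principality comes from a map without periodic behaviour. In those papers the map acts on a separate factor of a product. Here we construct a self-map of $\M$ whose connected fibres keep the path space one-dimensional and locally connected. A gluing based on the scaling elements of Blackadar and Cuntz \cite{BC} then gives a compact unit space with the right class in $K_0$.

\section{Preliminaries}

Groupoids are second countable, locally compact, Hausdorff and \'etale. If $G$ is principal, then $C_0(G^{(0)})$ is a C*-diagonal of $C^*_r(G)$, and this pair determines $G$ \cite{Kum,Ren}. In that case the traces on $C^*_r(G)$, by which we mean densely finite lower semicontinuous traces, correspond to the invariant Radon measures on $G^{(0)}$. If $G$ is also minimal, then $C^*_r(G)$ is simple.

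A classifiable C*-algebra is either a Kirchberg algebra or has a non-zero trace. Unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$, and the non-unital ones are stable \cite{Ror}. Classifiable C*-algebras with traces are classified by $K_0$, $K_1$, the cone of traces and its pairing with $K_0$, together with $[1]$ in the unital case and the function $\tau\mapsto\|\tau\|$ in the non-unital case \cite{CGSTW,GL}. These data determine the order and the scale of $K_0$ \cite[\S 2]{GL}.

We use the following facts about $\M$; see \cite{And,Bes,MOT,CKT}. A \emph{Z-embedding} is an embedding onto a Z-set. Being a Z-set is a local property, and it passes to closed subsets and finite unions.
\begin{enumerate}
\item[(M1)] A one-dimensional Peano continuum is homeomorphic to $\M$ if and only if it has no local cut points and no non-empty planar open subset (Anderson). This holds if and only if any two paths in it can be approximated by paths with disjoint images (Bestvina).
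\item[(M2)] Let $Y$ be compact metrizable with $\dim Y\le1$. If a map $Y\to\M$ restricts to a Z-embedding of a closed set $Y_0$, then it is a uniform limit of Z-embeddings which agree with it on $Y_0$.
\item[(M3)] Every homeomorphism between Z-sets extends to a homeomorphism of $\M$. For each $\eta>0$ there is $\delta>0$ such that the extension can be taken $\eta$-close to the identity whenever the given homeomorphism is $\delta$-close to the inclusion.
\end{enumerate}
We also need a consequence of Lazar's selection theorem \cite{Laz}.
\begin{enumerate}
\item[(L)] Let $\Delta$ be a metrizable Choquet simplex. If a continuous affine map $\psi:\Delta\to\R^m$ takes values in the interior of the convex hull of finitely many vectors $v_a$, then $\psi=\sum_a\psi_av_a$ with strictly positive $\psi_a\in\Aff(\Delta)$.
\end{enumerate}
Indeed, Lazar's theorem lifts continuous affine maps on $\Delta$ through the open affine surjection from the simplex of weights onto the convex hull. Apply it to $(\psi-\eta\bar v)/(1-\eta)$, where $\bar v$ is the average of the $v_a$ and $\eta>0$ is small.

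\begin{lemma}\label{transversal}
Let $G$ be a principal groupoid with unit space $\M\setminus\{\infty\}$ for a point $\infty\in\M$. Let $Z$ be compact metrizable with $\dim Z\le1$, and let $z_0\in Z$. Every pointed map $(Z,z_0)\to(\M,\infty)$ is a uniform limit of pointed Z-embeddings $j$ such that $j(Z\setminus\{z_0\})$ meets each orbit at most once.
\end{lemma}

\begin{proof}
The Z-embeddings form a $G_\delta$-set among the pointed maps, and it is dense by (M2). Cover $G\setminus G^{(0)}$ by countably many compact sets $S$, each contained in an open bisection, with $s(S)\cap r(S)=\emptyset$. The maps $j$ for which no arrow of $S$ has both ends in $j(Z)$ form an open set. By Baire's theorem it suffices to show that this set is dense.

Let $j$ be a pointed Z-embedding. Then $Y=s(S\cap r^{-1}(j(Z)))$ is a Z-set. Let $W$ be a closed neighbourhood of $r(S)$ disjoint from $s(S)$. Apply (M2) to the obvious map $Z\sqcup Y\to\M$, keeping it fixed on $j^{-1}(W)\cup\{z_0\}$ and on $Y$. This gives $j'$ close to $j$ with $j'(Z)\cap Y=\emptyset$ and $j'(Z)\cap r(S)=j(Z)\cap r(S)$, as required.
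\end{proof}

\section{Building blocks with isotropy and their connecting maps}

\subsection{Monomial homomorphisms}

Fix an infinite set $\Pi$ of odd primes and put
\[
R=\Z[b,\,c_p:p\in\Pi]/(c_p^2-pc_p:p\in\Pi).
\]
The \emph{monomials} $b^kc_n$ form a $\Z$-basis of $R$, where $k\ge0$, $n$ is a product of distinct primes in $\Pi$, and $c_n=\prod_{p\mid n}c_p$. Let $R_+$ be the set of their non-negative combinations. Define ring homomorphisms $\ve_0,\ve_1:R\to\Z$ by $\ve_0(b)=2$, $\ve_1(b)=1$ and $\ve_s(c_p)=p$. We apply $\ve_s$ also to matrices and, by base change, to modules.

Let $z$ be the generator of $C(\T)$. A \emph{monomial unitary} is a permutation matrix whose non-zero entries have been replaced by powers of $z$. For a monomial $\kappa$, let $w_\kappa$ be a cyclic permutation matrix of size $\ve_0(\kappa)$ in which one entry $1$ has been replaced by $z^{\ve_1(\kappa)}$.

A \emph{circle algebra} $F=\bigoplus_{i\in I}M_{k_i}(C(\T))$ is the C*-algebra of the discrete groupoid $\mathcal F$ with arrows $e_{xy}z^m$. We call the units $x$ the \emph{points} of $F$. A \emph{cycle of type $\kappa$} on the $i$th summand is the homomorphism given by $e_{xy}z^m\mapsto e_{xy}\otimes w_\kappa^m$ on that summand and by $0$ on the others.

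A homomorphism $\sigma:F\to F'$ of circle algebras is \emph{monomial} if, up to conjugation by a monomial unitary, each of its components is a block diagonal sum of cycles and a zero block. Adding up the types of the cycles gives an $I'\times I$ matrix $[\sigma]$ over $R_+$. A point $y$ of $F'$ lies \emph{over} $x$ if $e_{yy}\le\sigma(e_{xx})$. It lies over $\infty$ if it is in the zero block.

\begin{lemma}\label{monomial}
\begin{enumerate}
\item[(a)] Composites of monomial homomorphisms are monomial, and $[\sigma'\sigma]=[\sigma'][\sigma]$. The map induced by $\sigma$ on $K_s$ is $\ve_s[\sigma]$.
\item[(b)] If $\sigma,\sigma':F\to F'$ are monomial and $[\sigma]=[\sigma']$, then they are conjugate by a monomial unitary. This unitary may match the cycles of equal type, between given summands, in any way. Within each matched pair it may match one prescribed pair of points over the same point of $F$. It may match the points of the zero blocks in any way.
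\item[(c)] Let $y$ lie over $x$ in a cycle of type $b^kc_n$. The arrow $\sigma(e_{xx}z^m)e_{yy}$ has range $y$ if and only if $2^kn$ divides $m$. In that case it equals $e_{yy}z^{m/2^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to conjugation by monomial unitaries, a cyclic monomial unitary is determined by its size and the product of its non-zero entries. As $n$ is odd, $w_{b^kc_n}$ is therefore conjugate to $w_{b^k}\otimes u_n$, where $u_n$ is a cyclic permutation matrix of size $n$. Substituting $w_{b^{k'}c_{n'}}$ for $z$ gives a conjugate of $w_{b^{k+k'}}\otimes u_{n'}\otimes u_n$. This consists of $\gcd(n,n')$ cycles of type $b^{k+k'}c_{\mathrm{lcm}(n,n')}$, which is the multiplication rule of $R$. The K-theory maps are read off from ranks and determinants. For (b), note that $1\otimes w_\kappa$ commutes with a cycle of type $\kappa$ and permutes its points over $x$ transitively. Part (c) follows from $w_{b^kc_n}^{2^kn}=z^n1$.
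\end{proof}

\subsection{Building blocks}

Let $F=\bigoplus_{i\in I}M_{k_i}(C(\T))$ and $E=\bigoplus_{j\in J}M_{l_j}(C(\T))$, and let $\beta_0,\beta_1:F\to E$ be monomial. The associated \emph{block} is
\[
A=\{(f,a)\in C([0,1],E)\oplus F: f(0)=\beta_0(a),\ f(1)=\beta_1(a)\}.
\]
Its graph $X^+$ has the points of $F$ as vertices. It has an edge $[0,1]\times\{y\}$ for each point $y$ of $E$. The end of this edge at $r\in\{0,1\}$ is the vertex over which $y$ lies for $\beta_r$. We distinguish the \emph{unital case}, where the $\beta_r$ are unital, from the \emph{non-unital case}, where $X^+$ has an additional vertex $\infty$. Put $X=X^+\setminus\{\infty\}$.

Let $\mathcal E$ be the groupoid of $E$ and put $G=\mathcal F\sqcup((0,1)\times\mathcal E)$. A basic neighbourhood of $g\in\mathcal F$ consists of $g$ and the arrows $(t,\beta_r(g)e_{yy})$, where $r\in\{0,1\}$, $y$ lies over $s(g)$ for $\beta_r$, and $0<|t-r|<\delta$. This makes $G$ an \'etale groupoid with unit space $X$. It is Hausdorff by Lemma~\ref{monomial}(c). The algebra $C_c(G)$ is dense in $A$ and the canonical expectation is faithful on $A$, so $A=C^*_r(G)$. All orbits are finite and all isotropy groups are $\Z$. We write $\nu_i$ for the counting measure on the orbit of vertices indexed by $i\in I$.

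The \emph{complex} $\cC(A)$ is $d=[\beta_0]-[\beta_1]:R^I\to R^J$, placed in degrees $0$ and $1$. For any such complex put $d_s=\ve_s(d)$. The ideal $C_0((0,1),E)$ yields exact sequences
\begin{equation}\label{ses}
0\to\coker d_1\to K_0(A)\to\ker d_0\to0,\qquad
0\to\coker d_0\to K_1(A)\to\ker d_1\to0.
\end{equation}
A complex is \emph{trivial} if it is an isomorphism of finitely generated free modules.

Declaring the midpoints of all edges to be vertices gives the \emph{subdivided} block $\tilde A$, with the same algebra and the same groupoid. Its differential on $R^I\oplus R^J$ is $(a,y)\mapsto([\beta_0]a-y,\,y-[\beta_1]a)$. The maps $a\mapsto(a,[\beta_0]a)$ and $y\mapsto(0,y)$ embed $\cC(A)$ in $\cC(\tilde A)$, with a trivial complement generated by $0\oplus R^J$ in degree $0$. This identifies the sequences \eqref{ses} for $A$ and $\tilde A$.

A homomorphism $\varphi:A\to A'$ of blocks is \emph{cellular} if it has the form
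\[
\varphi(f,a)=\big(t\mapsto\diag(\sigma_+(f(t)),\sigma_-(f(1-t)),\sigma_c(a),0),\ \sigma_F(a)\big)
\]
with $\sigma_\pm,\sigma_c,\sigma_F$ monomial. The relation ``lies over'' then defines a map $\pi:X'^+\to X^+$. It fixes $\infty$ and sends each edge either linearly onto an edge or to a vertex. The arrows $\sigma(g)e_{yy}$ define an action of $G$ on $\pi^{-1}(X)$. By the boundary conditions, they identify $G\ltimes\pi^{-1}(X)$ with an open subgroupoid of $G'$. The map $\varphi$ is pull-back to this subgroupoid followed by extension by zero.

The sequences \eqref{ses} are natural with respect to the chain map $([\sigma_F],[\sigma_+]-[\sigma_-])$. For a measure $\mu$ on $X'$, we write $\pi_*\mu$ for the push-forward of its restriction to $\pi^{-1}(X)$.

\subsection{Realizing chain maps}

Let $p\ne q$ lie in $\Pi$. The ideal $\fa=(c_p,c_q)$ is spanned by the monomials divisible by $c_p$ or $c_q$.

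\begin{proposition}\label{realize}
Let $A$ be a block with $I\ne\emptyset$. Let $(\varphi^0,\varphi^1)$ be a chain map, with entries in $\fa$, from $\cC(A)$ to a complex $d':R^{I'}\to R^{J'}$ with $I',J'\ne\emptyset$. Suppose that every entry of $\varphi^0$ lies in $R_+$ and involves both monomials $c_p$ and $c_q$. Let $k'\in\N^{I'}$ equal $\ve_0(\varphi^0)k$ in the unital case, and exceed it in every coordinate in the non-unital case. Let $\delta>0$.

Then there are a block $A'$, with complex $d'$ and vertex sizes $k'$, and a cellular map $\varphi:A\to A'$ inducing $(\varphi^0,\varphi^1)$, with the following properties.
\begin{enumerate}
\item[(a)] All cycles of $\sigma_\pm,\sigma_c,\sigma_F$ have their types in $\fa$. The image of every orbit in $X'$ contains all vertices of $X$.
\item[(b)] At least two vertices lie over each vertex of $X^+$. Let $\mathsf e$ be an edge of $X^+$ with ends $x_0,x_1$, or a vertex $x_0=x_1$. For any vertices $y_0,y_1$ over $x_0,x_1$, some edge from $y_0$ to $y_1$ is mapped onto $\mathsf e$.
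\item[(c)] All invariant Radon measures on $X'$ are finite. The counting measure $\nu$ of any orbit satisfies $\|\pi_*\nu-\sum_{i\in I'}m_i\pi_*\nu_i\|\le\delta\sum_im_i$. Here the $m_i\ge0$ depend only on the summand of $E'$ or $F'$ to which the orbit belongs.
\end{enumerate}
Moreover, let $\omega:\ker d_0\to\coker d'_1$ be any homomorphism. Then there is a second solution $\varphi'':A\to A''$, and an isomorphism $K_0(A'')\cong K_0(A')$ compatible with \eqref{ses}, under which $\varphi''_*-\varphi_*$ is the map induced by $\omega$.
\end{proposition}

\begin{proof}
Choose $\sigma_F$ with $[\sigma_F]=\varphi^0$. This fixes the vertices of $X'^+$, and gives the first claim in (b). It also fixes the finite list of \emph{requests} $(\mathsf e,y_0,y_1)$ in (b).

Write $\varphi^1=\Phi_+-\Phi_-$ with entries in $\fa\cap R_+$, and $d'=B_0-B_1$ with entries in $R_+$. Since we have a chain map, we can define
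\[
\Phi_c=B_0\varphi^0-\Phi_+[\beta_0]-\Phi_-[\beta_1]=B_1\varphi^0-\Phi_+[\beta_1]-\Phi_-[\beta_0].
\]
We are free to add a common matrix over $\fa\cap R_+$ to $\Phi_+$ and $\Phi_-$. After that we are free to add a common matrix $\Psi$ over $R_+$ to $B_0$ and $B_1$. The latter adds $\Psi\varphi^0$ to $\Phi_c$. By the hypothesis on $\varphi^0$, this product can be made to dominate any given matrix over $\fa$ coefficientwise.

So we may assume that all entries of $\Phi_c$ lie in $\fa\cap R_+$ and involve $c_p$ and $c_q$, and that all entries of $B_0,B_1$ are non-zero. We may also assume that there are enough cycles for the reservations made below.

In the unital case put $l'=\ve_0(B_0)k'$. This equals both $\ve_0(B_1)k'$ and $\ve_0(\Phi_++\Phi_-)l+\ve_0(\Phi_c)k$. In the non-unital case take all $l'_j$ large enough to leave plenty of room in the zero blocks. Choose $\sigma_\pm,\sigma_c,\beta'_r$ with matrices $\Phi_\pm,\Phi_c,B_r$. The homomorphisms
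\[
\psi_r=\diag(\sigma_+\beta_r,\sigma_-\beta_{1-r},\sigma_c,0)\quad\text{and}\quad\beta'_r\sigma_F
\]
have the same matrix. By Lemma~\ref{monomial}(b) we can conjugate $\beta'_r$ so that they are equal. This defines $A'$ and $\varphi$, and (a) holds.

We choose these conjugations so as to obtain (b). Fix a summand of $E'$, and a monomial $\kappa^*$ divisible by all monomials in $\varphi^0$. For each request, reserve in this summand a point $y$ over $\mathsf e$. If $\mathsf e$ is an edge, we take $y$ in its own cycle of $\sigma_+$ of type $\kappa^*$. If $\mathsf e$ is a vertex of $X$, we do the same with $\sigma_c$. If $\mathsf e=\infty$, we take $y$ in the zero block.

Suppose $x_r\ne\infty$. Then $y$ lies in a cycle of $\psi_r$ whose type $\kappa$ is divisible by $\kappa^*$. The vertex $y_r$ lies in a cycle of $\sigma_F$ of some type $\kappa_r$, and $\kappa=\kappa'_r\kappa_r$ for a monomial $\kappa'_r$. Reserve a cycle of $\beta'_r$ of type $\kappa'_r$ and a point $y'_r$ in it over $y_r$. For $\beta'_r\sigma_F$, this point lies over $x_r$ in a cycle of type $\kappa$. If $x_r=\infty$, simply reserve any point $y'_r$ over $y_r$, using a new cycle of $\beta'_r$ if $y_r\ne\infty$.

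Different requests use different cycles and points. So Lemma~\ref{monomial}(b) lets us match $y'_r$ with $y$ for all requests at once. The edge $y$ then runs from $y_0$ to $y_1$.

We turn to (c). Each summand of $E'$ has, at either end, an edge ending in $X'$. This gives finiteness. The estimate is trivial for orbits of vertices. For an orbit in the $j$th summand of $E'$ take $m_i=\ve_0(B_0)_{ji}$. Then $\sum_im_i\nu_i$ is obtained from $\nu$ by sliding each point to the initial vertex of its edge. Only the edges coming from $\sigma_\pm$ move under $\pi$. So the norm in (c) is at most $2(\ve_0(\Phi_++\Phi_-)l)_j$. This does not depend on $\Psi$, and (c) holds once $\Psi$ is large.

For the last claim, note that $\ker d_0$ is a direct summand of $\Z^I$. So $\omega$ is induced by a homomorphism $\tilde\omega:\Z^I\to\Z^{J'}=K_1(E')$. Let $w\in E'$ be a diagonal unitary which is a single power of $z$ on each cycle of $\sigma_c$ and is $1$ elsewhere. Cycles of the coprime sizes $p$ and $q$ are available everywhere. Hence we can arrange that $w\sigma_c(e_{xx})+1-\sigma_c(e_{xx})$ has class $\tilde\omega(i)$ for $x$ in the $i$th summand.

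Replace $\beta'_1$ by $\Ad(w)\beta'_1$ to obtain $A''$. Since $w$ commutes with $\psi_1(F)$, the formula for $\varphi$ also defines $\varphi'':A\to A''$. The graph and $\pi$ are unchanged. The algebras $A'$ and $A''$ are the two full diagonal corners of the block with boundary maps $\beta'_0\otimes\mathrm{id}_{M_2}$ and $\Ad(\diag(1,w))(\beta'_1\otimes\mathrm{id}_{M_2})$. This identifies their K-theory.

Let $P$ be a projection over the unitization of $A$. The projections $\varphi(P)$ and $\varphi''(P)$ are the same path, placed in the two corners, and their gluings at $t=1$ differ by $w$. So their classes differ, up to a universal sign, by the image of $[w\psi_1(P)+1-\psi_1(P)]\in K_1(E')$. Thus $\varphi''_*-\varphi_*$ is induced by $\pm\omega$, and the sign is corrected by inverting $w$.
\end{proof}

\section{Construction of C*-diagonals in stably finite C*-algebras}

Let $L_0,L_1$ be countable abelian groups and $\Delta$ a non-empty metrizable Choquet simplex. Let $\rho:L_0\to\Aff(\Delta)$ be a homomorphism and $u\in L_0$. We consider two cases:
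\begin{enumerate}
\item[(U)] $\rho(u)=1$;
\item[(N)] $\rho(u)=0$, and we are given $0=s_0<s_1<s_2<\dotsb$ in $\Aff(\Delta)$.
\end{enumerate}
Inequalities in $\Aff(\Delta)$ are pointwise. We extend affine functions linearly to the cone $\hat\Delta$ over $\Delta$ and write $|\tau|$ for the value of $1$ at $\tau$. A \emph{$\Pi$-odometer} is an odometer whose supernatural number has infinitely many prime factors, all in $\Pi\cup\{2\}$.

\begin{theorem}\label{finite}
There is a minimal principal groupoid $G$ such that $C^*_r(G)$ is classifiable, with K-groups $L_0,L_1$, cone of traces $\hat\Delta$ and pairing $\rho$. In case \textup{(U)}, the unit space is $\M$ and $[1]=u$. In case \textup{(N)}, the unit space is $\M\setminus\{\infty\}$ and $\|\tau\|=\sup_ns_n(\tau)$.

Moreover, there are an open set $P\subseteq G^{(0)}$, a proper surjection $h:P\to(0,1)$, and an open bisection $S$ from $P$ onto $P$ which preserves $h$, such that:
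\begin{enumerate}
\item[(i)] every orbit closure of $S$ is a $\Pi$-odometer;
\item[(ii)] $h^{-1}(I)$ is connected for every open interval $I\ni\frac12$;
\item[(iii)] in case \textup{(N)}, the homomorphism $C_0((0,1))\otimes C(\T)\to C^*_r(G)$ given by $h$ and $S$ sends a generator of $K_0$ to $u$.
\end{enumerate}
\end{theorem}

\subsection{An algebraic model}

Put $\Gamma_0=\ker\rho$ and $\Gamma=\rho(L_0)$. Choose countable free resolutions
\[
0\to N_0\to N_0'\to L_1\to0,\qquad 0\to N_1\to N_1'\to\Gamma_0\to0,
\]
with $N_0$ of infinite rank. Define torsion-free groups
\[
V=\Gamma\oplus N_0\oplus N_1,\qquad M_0=N_0'\oplus N_1,\qquad M_1=\Gamma\oplus N_0\oplus N_1',
\]
and let $D_s:V\to M_s$ be the obvious maps. Then $\ker D_0=\Gamma$, $\coker D_0=L_1$, $\ker D_1=0$ and $\coker D_1=\Gamma_0$. Extend the inclusion of $\Gamma$ to a homomorphism $\theta:V\to\Aff(\Delta)$ with dense range. Put
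\[
M=\big(M_0\otimes\Z[b,(b-1)^{-1}]\big)\oplus\big(M_1\otimes\Z[b,(b-2)^{-1}]\big),\qquad D=(D_0\otimes1,D_1\otimes1):V[b]\to M.
\]
Applying $\ve_s$ to $D$ gives $D_s$. The $\Z[b]$-module $M$ is countable and flat. By Lazard's theorem it is the limit of a sequence of finitely generated free modules $M^{(l)}$.

A \emph{stage} is a complex $d:V'[b]\to M'$ together with a map $M'\to M$ carrying $d$ to the restriction of $D$. Here $V'\subseteq V$ is finitely generated, $M'$ is finitely generated free, and we require $\ker d_0=V'\cap\Gamma$. The map $d_1$ is automatically injective.

Given a stage and a finitely generated $V''\supseteq V'$, the inclusion extends, for all large $l$, to a chain map into a stage $V''[b]\to M^{(l)}$ over $M$. Enumerate $V=\{x_1,x_2,\dots\}$. We will choose stages $\cP_0\to\cP_1\to\dotsb$ in this way, with groups $V_n\ni x_1,\dots,x_n$ and with $l\to\infty$, so that their limit is $D$.

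\subsection{The inductive construction}

We construct blocks $A_n$, together with:
\begin{itemize}
\item an isomorphism of $\cC(A_n)$ with the sum of $\cP_n\otimes_{\Z[b]}R$ and a trivial complex;
\item a homomorphism $\theta_n:\Z^{I_n}\to\Aff(\Delta)$ which is strictly positive on the standard basis, agrees with $\theta$ on $V_n$, and in case (N) sends the vector $k_n$ of vertex sizes to $s_n$;
\item a homomorphism $\alpha_n:K_0(A_n)\to L_0$ which induces, through \eqref{ses}, the canonical maps $\coker d_1\to\Gamma_0$ and $\ker d_0\to\Gamma$.
\end{itemize}

In case (U), start with $F=C(\T)$, $E=M_2(C(\T))$, $[\beta_0]=2$ and $[\beta_1]=b$. Take $V_0=\Z\rho(u)$, and map $\Z[b]\to M$ by $1\mapsto(0,\rho(u)\otimes(2-b)^{-1})$. Then $K_0(A_0)=\Z[1]$, and we put $\alpha_0[1]=u$.

In case (N), start with $F=0$, $E=C(\T)$ and $V_0=0$. Map $\Z[b]\to M$ by $1\mapsto(0,\tilde u\otimes1)$, where $\tilde u\in N_1'$ lifts $u$. Then $A_0=C_0((0,1))\otimes C(\T)$, and $\alpha_0$ sends a generator to $u$.

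For $\tau\in\hat\Delta$ put $\lambda_n(\tau)=\sum_{i\in I_n}\theta_n(i)(\tau)\nu_i$. This is an invariant measure on $X_n$. Given $\delta_n>0$, we will construct $A_{n+1}$ and a cellular map $\varphi_n:\tilde A_n\to A_{n+1}$, with graph map $\pi_n$, such that $\alpha_{n+1}\varphi_{n*}=\alpha_n$ and:
\begin{enumerate}
\item[(T1)] $\|\pi_{n*}\lambda_{n+1}(\tau)-\lambda_n(\tau)\|\le\delta_n|\tau|$ for all $\tau\in\hat\Delta$;
\item[(T2)] for every invariant Radon measure $\mu$ on $X_{n+1}$ there is $\tau\in\hat\Delta$ with $\|\pi_{n*}\mu-\lambda_n(\tau)\|\le\delta_n|\tau|$.
\end{enumerate}
Let $C_n\ge1$ bound the coordinates of $x_1,\dots,x_n$ in $\Z^{I_n}$. Since $\delta_n$ is chosen after $A_n$ and $\theta_n$, we can ensure that the tails $r_n=\sum_{m\ge n}\delta_m$ satisfy
\begin{equation}\label{tails}
C_nr_n\le1/n\quad(n\ge1),\qquad 4r_1\le\min_{\tau\in\Delta}\|\lambda_1(\tau)\|.
\end{equation}

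\emph{Step 1: Subdivision.} On $\Z^{I_n}\oplus\Z^{J_n}$ define
\[
\tilde\theta(a,y)=\theta_n(a)+\eta\sum_j(y-\ve_0[\beta_0]a)_j.
\]
This agrees with $\theta$ on $V_n$. Define $\tilde\lambda$ from $\tilde\theta$ in the same way as $\lambda_n$ from $\theta_n$. For small $\eta>0$, $\tilde\theta$ is strictly positive on the standard basis and $\|\tilde\lambda(\tau)-\lambda_n(\tau)\|\le\delta_n|\tau|/2$. In case (N) we also have $\tilde\theta(\tilde k)<s_{n+1}$, where $\tilde k$ is the vector of vertex sizes of $\tilde A_n$.

\emph{Step 2: The next stage.} Choose $V_{n+1}$. Then choose a finitely generated subgroup $L\subseteq L_0$ which contains the image of $\alpha_n$ and has $\rho(L)=V_{n+1}\cap\Gamma$. Choose $\cP_{n+1}$ so far out that $L\cap\Gamma_0$ lies in the image of its $\coker d_1$.

Let $\cQ$ be the sum of $\cP_{n+1}\otimes R$ and the trivial summand of $\cC(\tilde A_n)$. In case (N), add one more trivial complex, generated by an element $x_0$ in degree $0$. Let $\iota:\cC(\tilde A_n)\to\cQ$ be the obvious chain map. Extend $\tilde\theta$ to $\theta^+:\ve_0\cQ^0\to\Aff(\Delta)$, using $\theta$ on $V_{n+1}$ and $\theta^+(x_0)=s_{n+1}-\tilde\theta(\tilde k)$.

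Choose primes $p=p_n\ne q=q_n$ in $\Pi$ which have not been chosen before. Let $\zeta$ be an integer combination of $c_p$ and $c_q$ with $\ve_0(\zeta)=\ve_1(\zeta)=1$. The chain map $\zeta\iota$ has entries in $\fa$. After applying $\ve_0$ or $\ve_1$, it agrees with $\iota$.

The $\Q$-algebra generated by $c_p$ and $c_q$ is $\Q^4$, and $\zeta$ vanishes only in the coordinate where both $c_p$ and $c_q$ vanish. So there is $\zeta'\in R\otimes\Q$ with $\zeta'\zeta=c_p+c_q+c_{pq}$.

\emph{Step 3: A basis in which $\zeta\iota$ is positive.} Consider the compact convex set
\[
K=\{\theta^+(\cdot)(\tau):\tau\in\Delta\}\subseteq\mathrm{Hom}(\ve_0\cQ^0,\R).
\]
Let $i$ run through the standard basis in degree $0$ of $\cC(\tilde A_n)$. Every $v$ close enough to $K$ satisfies
\begin{equation}\label{close}
v(\iota(i))>0,\qquad v(x_0)>0,\qquad\Big\|\sum_iv(\iota(i))\nu_i-\tilde\lambda(\tau)\Big\|<\delta_n/4\ \text{ for some }\tau\in\Delta.
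\end{equation}
Choose finitely many rational $v_a$ with \eqref{close} whose convex hull contains $K$ in its interior.

Since $V_n\otimes\Q$ has a complement in $V_{n+1}\otimes\Q$, the $\iota(i)$ are part of a basis of $\cQ^0\otimes\Q$ over $R\otimes\Q$. Let $\hat v_a:\cQ^0\to R\otimes\Q$ be the $R$-linear functional with the same rational values on this basis as $v_a$. Let $x^*$ run through the coordinate functionals of some $R$-basis of $\cQ^0$. Let $g$ be the sum of $1$ and all other monomials occurring in the elements $x^*(\iota(i))$.

For a sufficiently divisible $N\in\N$, the functionals
\[
Ng\zeta'\hat v_a\qquad\text{and}\qquad Ng\zeta'\hat v_1+x^*
\]
are $R$-valued. They are the rows of a map $\sigma:\cQ^0\to R^{I_{n+1}}$. Subtracting the row $Ng\zeta'\hat v_1$ from the rows of the second kind shows that $\sigma$ is split injective with free cokernel.

The entries of $\varphi^0=\sigma\zeta\iota$ are $Nv_a(\iota(i))\,g\,(c_p+c_q+c_{pq})$, plus $\zeta x^*(\iota(i))$ in the rows of the second kind. For large $N$ they all lie in $\fa\cap R_+$ and involve $c_p$ and $c_q$. Put $N'=N\ve_0(g\zeta')$. For large $N$ we have $N'\ge1$, and all rows of $\ve_0(\sigma)/N'$ satisfy \eqref{close}. By (L) there is $\theta_{n+1}$, strictly positive on the standard basis, with $\theta_{n+1}\circ\ve_0(\sigma)=\theta^+$.

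\emph{Step 4: Realization.} Identify $\cQ^0$ with its image under $\sigma$, and add to $\cQ$ the trivial complex on a free complement of this image. The result is a complex with $R^{I_{n+1}}$ in degree $0$. Choose any basis in degree $1$. Let $k_{n+1}$ be the image under $\ve_0(\sigma)$ of $\iota(\tilde k)$ in case (U), and of $\iota(\tilde k)+x_0$ in case (N). In case (N) we then have $\theta_{n+1}(k_{n+1})=s_{n+1}$.

Apply Proposition~\ref{realize} to the chain map $\zeta\iota$, with $\delta=\delta_n/4$. This gives $A_{n+1}$ and $\varphi_n$. We have $\pi_{n*}\lambda_{n+1}=\tilde\lambda$, so (T1) holds. For the counting measure of an orbit, (T2) follows from \eqref{close} and Proposition~\ref{realize}(c). The resulting $\tau$ depends only on the summand. Every invariant measure is an integral of such counting measures, so (T2) holds in general.

Finally, the first sequence in \eqref{ses} splits, because $\ker d_0$ is free. So we can choose $\alpha_{n+1}$, sending the image of a splitting into $L$. The difference $\alpha_n-\alpha_{n+1}\varphi_{n*}$ factors through the free group $\ker d_0$ of $A_n$. By the choices in Step 2, it takes values in the image of the group $\coker d_1$ of $A_{n+1}$. So it lifts to a homomorphism $\omega$ as in the last part of Proposition~\ref{realize}. Passing to the second solution given there achieves $\alpha_{n+1}\varphi_{n*}=\alpha_n$.

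\subsection{The limit groupoid}

Let $X^+=\varprojlim(X_n^+,\pi_n)$, with projections $\pi_{n,\infty}$, and let $X=X^+\setminus\{\infty\}$. The groupoids $G_n\ltimes\pi_{n,\infty}^{-1}(X_n)$ form an increasing sequence, each open in the next. Their union $G$ is a Hausdorff \'etale groupoid with unit space $X$.

As in \cite[\S5]{Li20}, we have $C^*_r(G)=\varinjlim A_n$. Indeed, the maps $A_n\to C^*_r(G)$ intertwine the faithful canonical expectations, and the union of their images is dense by the Stone--Weierstrass theorem.

Let $P$ be the preimage of an open edge of $X_0$ and $h$ the coordinate on that edge. Let $S$ be given by the generator $z$ of the isotropy along the edge.

\begin{lemma}\label{menger}
The space $X^+$ is homeomorphic to $\M$, and \textup{(ii)} holds.
\end{lemma}

\begin{proof}
Let $Y\subseteq X_n^+$ be a connected set containing a vertex of the subdivided graph. Every point of $\pi_n^{-1}(Y)$ can be moved inside this set, along its edge, to a vertex. By Proposition~\ref{realize}(b), any two such vertices are joined inside $\pi_n^{-1}(Y)$. So $\pi_n^{-1}(Y)$ is connected and contains a vertex.

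If $Y$ is compact, it follows that $\pi_{n,\infty}^{-1}(Y)$ is an inverse limit of continua, hence a continuum. This proves that $X^+$ is connected. It also proves (ii), by exhausting $I$ with compact intervals.

Give all edges length one. An edge of $X_m^+$ has an image of length at most $2^{n-m}$ in $X_n^+$. So the preimages of the closed edges of $X_m^+$ form finite covers of $X^+$ by continua, with mesh tending to $0$. Hence $X^+$ is a Peano continuum, and it is one-dimensional as an inverse limit of graphs.

By Proposition~\ref{realize}(b), each $\pi_n$ has two continuous sections with disjoint images. The same is therefore true of $\pi_{n,\infty}$. Composing these sections with $\pi_{n,\infty}$ gives pairs of maps $X^+\to X^+$ with disjoint images which tend to the identity. Now apply (M1).
\end{proof}

\begin{lemma}\label{principal}
The groupoid $G$ is minimal and principal, and \textup{(i)} holds.
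\end{lemma}

\begin{proof}
For all large $n$, a given non-empty open set contains the preimage of a vertex of $X_n$. For all large $n$, a given orbit meets every such preimage, by Proposition~\ref{realize}(a). So $G$ is minimal.

An isotropy arrow of $G$ at $x=(x_n)$ is represented, for all large $n$, by $z^{m_n}$ at $x_n$. By Lemma~\ref{monomial}(c), the odd part of $m_n$ does not depend on $n$. By the same lemma and Proposition~\ref{realize}(a), $m_n$ is divisible by $p_n$ or $q_n$. These primes are all distinct, so $m_n=0$. Thus $G$ is principal.

For $x\in P$, let $t_n$ be the period of $x_n$ under $S$. The orbit closure of $x$ is $\varprojlim\Z/t_n$. Lemma~\ref{monomial}(c) shows inductively that $S^{t_n}$ is $z^{m_n}$ at $x_n$, where $m_n$ and $t_n$ have the same odd part. It also shows that all prime factors of $t_n$ lie in $\Pi\cup\{2\}$, and that $p_n$ or $q_n$ divides $t_{n+1}$.
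\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
The blocks are of type I. As extensions of $F$ by $C_0((0,1),E)$, they have nuclear dimension at most $4$ \cite{WZ}. So $C^*_r(G)$ satisfies the UCT and has finite nuclear dimension. It is simple and non-elementary by the two lemmas, hence $\mathcal Z$-stable \cite{Win,Tik}.

The limit of the sequences \eqref{ses} is computed by $D_0$ and $D_1$. This gives $K_1(C^*_r(G))\cong L_1$. By the five lemma, the $\alpha_n$ define an isomorphism $\alpha:K_0(C^*_r(G))\to L_0$. The choice of $\alpha_0$ gives $[1]=u$ in case (U), and (iii) in case (N).

Invariant Radon measures $\mu$ on $X$ correspond to compatible sequences of invariant measures $\mu_n$ on $X_n$, which are finite for $n\ge1$. By (T1), the push-forwards of $\lambda_m(\tau)$ to $X_n$ converge in norm as $m\to\infty$. Their limits define an invariant measure $\lambda(\tau)$ on $X$ with
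\begin{equation}\label{approx}
\|\lambda(\tau)_n-\lambda_n(\tau)\|\le r_n|\tau|.
\end{equation}
The map $\lambda$ is linear and continuous on $\hat\Delta$.

Suppose $\lambda(\tau)=\lambda(\tau')$. For $m\le n$, \eqref{approx} gives
\[
|\theta(x_m)(\tau)-\theta(x_m)(\tau')|\le C_nr_n(|\tau|+|\tau'|),
\]
which tends to $0$ by \eqref{tails}. As $\theta(V)$ is dense, $\tau=\tau'$.

Now let $\mu$ be any invariant Radon measure. By (T2) and \eqref{approx} there are $\tau_n$ with $\|\mu_n-\lambda(\tau_n)_n\|\le2r_n|\tau_n|$. Pushing forward to $X_1$ and using \eqref{tails} shows that $|\tau_n|$ is bounded. Any cluster point $\tau$ of $(\tau_n)$ satisfies $\lambda(\tau)=\mu$. So $\lambda$ identifies $\hat\Delta$ with the cone of traces. It is a homeomorphism because both cones have compact bases.

Let $n\ge1$ and $x\in K_0(A_n)$. For $m\ge n$, the image of $x$ in $K_0(A_m)$ has rank vector $\rho(\alpha_n(x))\in V_m\cap\Gamma$. So it pairs with $\lambda_m(\tau)$ to give $\rho(\alpha_n(x))(\tau)$. The pairing of $x$ with measures on $X_n$ is norm continuous. Letting $m\to\infty$ shows that the pairing of $x$ with $\lambda(\tau)$ is $\rho(\alpha(x))(\tau)$.

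Finally, in case (N), the total mass of $\lambda(\tau)$ is $\lim_n\|\lambda_n(\tau)\|=\sup_ns_n(\tau)$.
\end{proof}

\section{Construction of C*-diagonals in Kirchberg algebras}

Let $A$ be a unital UCT Kirchberg algebra. Apply Theorem~\ref{finite} in case (N), with $L_s=K_s(A)$, $u=[1_A]$, $\Delta$ a point, $\rho=0$ and $s_n=n$. We obtain $G$, $h$ and $S$, with unit space $X=\M\setminus\{\infty\}$. Put $B=C^*_r(G)$ and $X_I=h^{-1}(I)$.

\subsection{An aperiodic map with connected fibres}

\begin{proposition}\label{map}
There are a continuous map $f:\M\to X_{(0.4,0.5)}$ and a Z-set $C\ni\infty$, disjoint from $X_{[0.1,0.9]}$, with the following properties.
\begin{enumerate}
\item[(a)] Every non-empty fibre of $f$ is connected and meets $C$.
\item[(b)] The map $f$ is not constant on any non-empty relatively open subset of $C$.
\item[(c)] There are no $x_1,\dots,x_l,x_{l+1}=x_1$ in $X$, $l\ge1$, such that each $x_{i+1}$ lies in the orbit of $f(x_i)$.
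\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{transversal} to the disjoint union of $\M$ and a pointed Cantor set. We get a Z-embedding $j:\M\to X_{(0.4,0.5)}$ whose image meets each orbit at most once. We also get a Cantor Z-set $C\ni\infty$, close to $\infty$, which is disjoint from the saturation $Y$ of $j(\M)$.

For $x\in Y$, let $\pr(x)\in\M$ be the point such that $j(\pr(x))$ lies in the orbit of $x$. Exhausting $G$ by compact sets, we write $Y$ as an increasing union of Z-sets $Y_n$ on which $\pr$ is continuous. We will take $f=j\circ m$, where $m$ is a limit of homeomorphisms of $\M$. These are produced by two moves.

\emph{Move 1.} Given $n$, any homeomorphism $m_0$ can be approximated by a homeomorphism $m$ for which there is a continuous $\chi:\M\to\R/\Z$ with
\begin{equation}\label{drift}
\chi(m(x))-\chi(\pr(x))\in\big(\tfrac1{4n},\tfrac3{4n}\big)\qquad\text{for all }x\in Y_n.
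\end{equation}

Let $\eta>0$. By the proof of Lemma~\ref{menger}, there are a finite graph $\Theta$ and maps $\alpha:\M\to\Theta$ and $\beta:\Theta\to\M$ with $\beta\alpha$ $\eta$-close to the identity. Subdivide $\Theta$ so that $\beta$ sends edges to sets of diameter less than $\eta$. Subdivide $\R/\Z$ into arcs of length less than $1/4n$. Let $\Theta'$ be the $1$-skeleton of $\Theta\times\R/\Z$.

By (M2), embed $\Theta'$ in $\M$ by a map $\eta$-close to $(y,t)\mapsto\beta(y)$. Since $\dim\M=1$, the coordinate $t$ extends from the image of $\Theta'$ to a map $\chi:\M\to\R/\Z$. Since $\dim Y_n\le1$, the map
\[
Y_n\to\Theta\times\R/\Z,\qquad x\mapsto\big(\alpha(m_0(x)),\ \chi(\pr(x))+\tfrac1{2n}\big),
\]
can be pushed into $\Theta'$, with each point staying in its closed cell. This gives a map $Y_n\to\M$ which satisfies \eqref{drift} and is $3\eta$-close to $m_0$. Approximate it by a Z-embedding, and extend that to a homeomorphism near $m_0$ by (M3).

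\emph{Move 2.} Let $\eta,\delta$ be as in (M3). Suppose that $m_0(C)$ is $\delta$-dense, and let $Y'$ be a Z-set with $Y'\cap C$ finite. Then for every $\delta'>0$ there is a homeomorphism $m$ which is $\eta$-close to $m_0$, equals $m_0$ on $Y'$, and makes $m(C)$ $\delta'$-dense.

To see this, choose a finite $\delta'$-dense set outside $m_0(Y')$. For each of its points, choose a different point of $m_0(C\setminus Y')$ at distance less than $\delta$. Apply (M3) to the map which fixes $m_0(Y')$ and sends the latter points to the former.

Now fix a dense sequence of distinct points of $C$, and start from the identity. In round $n$, apply Move 1 for $n$. Then apply Move 2, where $Y'$ consists of $Y_n$ and the first $n$ points of the sequence. Take $\delta'<1/n$ so small that Move 2 in the next round is possible with $\eta=2^{-n}$. In the first round no control is needed.

Later instances of Move 2 change nothing on $Y'$, and the instances of Move 1 can be made as small as we like. So we can arrange that the homeomorphisms converge uniformly to a map $m$ which is injective on the dense sequence and satisfies \eqref{drift}, with closed intervals, for every $n$. By construction $m(C)=\M$. A uniform limit of homeomorphisms of a Peano continuum has connected fibres \cite[Chapter IX]{Why}. This proves (a) and (b).

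A sequence as in (c) would lie in $Y_n$ for some $n\ge l$, and would satisfy $\pr(x_{i+1})=m(x_i)$. Summing \eqref{drift} over it would put $0\in\R/\Z$ in $[l/4n,3l/4n]$, which is impossible.
\end{proof}

\subsection{The path groupoid}

Put $U=\M\setminus C\subseteq X$ and
\[
\Lambda=\{(k,g,x)\in\N\times G\times U:s(g)=f(x)\},\qquad r(k,g,x)=r(g),\quad s(k,g,x)=x.
\]
The map $s:\Lambda\to X$ is a local homeomorphism, so $\Lambda$ is a topological graph with vertex space $X$. Let $\Lambda^n$ be the space of paths $\lambda_1\dotsm\lambda_n$ with $s(\lambda_i)=r(\lambda_{i+1})$, and put $\Lambda^0=X$. Because of the factor $\N$, all vertices are singular. Hence the boundary path space $\Omega$ consists of all finite and infinite paths.

We recall its topology from \cite{KL}. For $V\subseteq\coprod_n\Lambda^n$, let $V\Omega$ be the set of paths with an initial segment in $V$. The sets $V\Omega\setminus K\Omega$, with $V$ open and $K$ compact, form a basis of a locally compact Hausdorff topology. The map $r:\Omega\to X$ is proper. We write $\Omega_I=r^{-1}(X_I)$.

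The groupoid $G$ acts on $\Lambda$ by left multiplication in the second coordinate. So it acts on $\Omega$ through the first edge, and in the usual way on paths of length $0$. Define
\[
\cG=\{(\mu(g\omega),\,|\mu|-|\nu|,\,\nu\omega)\}\subseteq\Omega\times\Z\times\Omega,
\]
where $\mu,\nu$ are finite paths, $\omega\in\Omega$ and $g\in G$ are composable as indicated. The basic open bisections are obtained by letting $g$ range over an open bisection, and $\mu,\nu$ over open sets of paths on which $s$ is injective.

Two such sets which contain a given triple agree near it. Indeed, if $\omega$ has positive length, then $g$ and the first edge of $\omega$ can be absorbed into $\mu$ and $\nu$. So we may assume that both presentations have the same $\mu$ and $\nu$, and that either $g$ is a unit in both or $\omega$ has length $0$. In the latter case $g$ is determined by $\mu$ and $\nu$, because $G$ is principal. Thus $\cG$ is a Hausdorff \'etale groupoid. It contains $G\ltimes\Omega$ as an open subgroupoid, so $B\subseteq C^*_r(\cG)$.

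\begin{lemma}\label{toeplitz}
The groupoid $\cG$ is minimal and principal. The algebra $C^*_r(\cG)$ is a UCT Kirchberg algebra, and the inclusion of $B$ is an isomorphism on K-theory.
\end{lemma}

\begin{proof}
An arrow $(\omega,n,\omega)$ with $n\ne0$ forces $\omega$ to be infinite and eventually periodic. The sources of the edges in one period, read backwards, contradict Proposition~\ref{map}(c). So $\cG$ is principal.

Complete $C_c(\Lambda)$ to a Hilbert $C_0(X)$-module $\mathcal H$ by means of $s$. The fibre over $x\in U$ is $\ell^2(\N)\otimes\ell^2(s^{-1}(f(x)))$, where $s^{-1}(f(x))\subseteq G$. So $B$ acts on $\mathcal H$ by regular representations of infinite multiplicity. Hence no non-zero element of $B$ acts compactly on the $B$-correspondence $\mathcal H\otimes_{C_0(X)}B$. Its Cuntz--Pimsner algebra therefore equals its Toeplitz algebra $\mathcal T$. By \cite[\S\S7--8]{Kat}, $\mathcal T$ is nuclear and satisfies the UCT, and $B\to\mathcal T$ is an isomorphism on K-theory.

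For $\xi\in C_c(\Lambda)$ define $t(\xi)\in C_c(\cG)$ by $t(\xi)(\lambda\omega,1,\omega)=\xi(\lambda)$. Then $t(\xi)^*t(\xi')=\langle\xi,\xi'\rangle$ and $a\,t(\xi)=t(a\xi)$ for $a\in B$. This gives a homomorphism $\mathcal T\to C^*_r(\cG)$. It is injective by gauge-invariant uniqueness \cite[Theorem 6.4]{Kat}, the gauge action coming from the middle coordinate of $\cG$.

The products $t(\xi_1)\dotsm t(\xi_m)\,a\,t(\xi'_n)^*\dotsm t(\xi'_1)^*$ include functions on $\Omega$ which separate points and have no common zero. They also include, for every arrow, a function supported in a basic bisection and non-zero at that arrow. So the homomorphism is onto.

Let $O\subseteq\Omega$ be open and non-empty. It contains a finite path $\mu$. It then contains all paths $\mu'(k,g,x)\omega$ with $\mu'$ near $\mu$ and $k$ large. Since $G$ is minimal, $r(\Lambda)$ is dense, so such paths exist. Varying $k$, we find infinitely many disjoint open subsets of $O$ which are images under bisections of a single set $r^{-1}(W)$, with $W\subseteq X$ open and non-empty. Every $G$-orbit meets $W$, so $\cG$ is minimal.

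It also follows that every compact subset of $\Omega$ is covered by finitely many open sets which bisections move to disjoint subsets of $O$. By a partition of unity, every element of $C_c(\Omega)_+$ is Cuntz below every non-zero element of $C_0(\Omega)_+$. Now $C_c(\Omega)$ contains an approximate unit of $C^*_r(\cG)$. Also, since $\cG$ is principal, every non-zero positive element is Cuntz above a non-zero element of $C_0(\Omega)_+$. So any two non-zero positive elements are Cuntz equivalent, and $C^*_r(\cG)$ is purely infinite.
\end{proof}

\begin{lemma}\label{omega}
The space $\Omega$ is one-dimensional and locally connected. It has no local cut points and no non-empty planar open subset. The fibres of $r:\Omega\to X$ are connected.
\end{lemma}

\begin{proof}
Let $\Omega^n$ be the closed set of paths of length at most $n$. Truncation is a proper retraction $\pi:\Omega^{n+1}\to\Omega^n$. The complement $\Lambda^{n+1}$ of $\Omega^n$ is open, and $\Omega=\varprojlim\Omega^n$. Each $\Lambda^n$ is locally homeomorphic to $\M$. So $\dim\Omega^n=1$ by the countable sum theorem, and $\dim\Omega=1$. Every non-empty open subset of $\Omega$ contains a non-empty open subset of some $\Lambda^n$, so it is not planar.

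Define
\[
\Xi=\{(\nu,k,g)\in\Lambda^n\times\N\times G:s(\nu)=r(g)\},\qquad
\bar\Lambda=\{(\nu,k,g,x)\in\Xi\times\M:s(g)=f(x)\}.
\]
The coordinate $x$ is a local homeomorphism $\bar\Lambda\to\M$. The closed set $\partial=\{x\in C\}$ is non-locally-separating in $\bar\Lambda$, and its complement is $\Lambda^{n+1}$. Let $\phi:\bar\Lambda\to\Omega^{n+1}$ be the identity on $\Lambda^{n+1}$ and send $(\nu,k,g,x)\in\partial$ to $\nu$. This map is continuous. By Proposition~\ref{map}(a), every non-empty fibre of $\bar\Lambda\to\Xi$ is connected and meets $\partial$. Hence the fibres of $\pi$ are connected. So are the fibres of all truncations $\Omega\to\Omega^n$, including $r$.

We show by induction that $\Omega^n$ is locally connected and has no local cut points. This is clear for $\Omega^0=X$, and at the points of $\Lambda^{n+1}$. A point $\mu\in\Omega^n$ has a basis of neighbourhoods $N=\pi^{-1}(V)\setminus K$ in $\Omega^{n+1}$, where $V\subseteq\Omega^n$ is open and connected and $K\subseteq\Lambda^{n+1}$ is compact. Let $W$ be the union of those components of $\phi^{-1}(N)$ which meet $\partial$. It is open, and $N_0=V\cup\phi(W)\subseteq N$ is connected.

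We claim that $N_0$ is a neighbourhood of each point of $V$, and hence is open. Let $K'$ be the image of $K$ in $\Xi$. If $\nu\in V$ and $(\nu,k,g)\notin K'$, then the whole fibre of $\bar\Lambda$ over $(\nu,k,g)$ lies in $W$. So for compact $V'\subseteq V$, the set of points of $\bar\Lambda\setminus W$ with $\nu\in V'$ is a closed subset of $K'\times\M$. It misses $\partial$, so it is a compact subset of $\Lambda^{n+1}$. This proves the claim.

Next, $N_0\setminus\{\mu\}$ is connected. Indeed, $V\setminus\{\mu\}$ is connected by induction. Let $W_1$ be a component of $W$. Then $W_1\setminus\phi^{-1}(\mu)$ is connected, because $\phi^{-1}(\mu)\subseteq\partial$. Locally on $\partial$, the point $s(\nu)=r(g)$ is an injective function of $f(x)$. So by Proposition~\ref{map}(b), $W_1\setminus\phi^{-1}(\mu)$ still meets $\partial$. Its image under $\phi$ therefore meets $V\setminus\{\mu\}$. This completes the induction.

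Under a proper surjection with connected fibres, preimages of connected sets are connected. So the preimages $\tilde V\subseteq\Omega$ of the connected open sets $V\subseteq\Omega^n$ form a basis of connected sets. Let $\omega\in\tilde V$, with truncations $\omega_m$, and let $V_m$ be the preimage of $V$ in $\Omega^m$. Then $\tilde V\setminus\{\omega\}$ is the increasing union of the preimages of the connected sets $V_m\setminus\{\omega_m\}$. So it is connected.
\end{proof}

\subsection{A compact unit space}

\begin{proposition}\label{compact}
There is a minimal principal groupoid $H$ with unit space $\M$ and $C^*_r(H)\cong A$. Its reduction to some open set is isomorphic to the reduction of $\cG$ to $\Omega_{(0.5,0.7)}$.
\end{proposition}

\begin{proof}
Prefixing the edge $(1,f(x),x)$ to the paths with range $x$ defines an open bisection $T$. Its source is $r^{-1}(U)\supseteq\Omega_{[0.1,0.9]}$, and its range lies in $\Omega_{(0.4,0.5)}$. Put
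\[
Y'=\Omega_{(0.1,0.9)}\setminus T(\Omega_{[0.3,0.7]}),\qquad W=\Omega_{(0.1,0.3)}\cup\Omega_{(0.7,0.9)}.
\]
Let $T'$ be the bisection which equals $T$ on $\Omega_{(0.1,0.3)}$ and $TS$ on $\Omega_{(0.7,0.9)}$. It maps $W$ onto $T(W)$, and these are disjoint open subsets of $Y'$. Let $Y$ be the quotient of $Y'$ by $\omega\sim T'\omega$. The quotient map is a local homeomorphism.

The graph of $T'$ is closed in $Y'\times Y'$, because the boundary of $W$ in $Y'$ is carried into the removed set. So $Y$ is Hausdorff. It is compact, being the image of $\Omega_{[0.2,0.8]}\setminus T(\Omega_{(0.2,0.8)})$.

We check that $Y$ is connected. The set $X_{(0.1,0.9)}\subseteq Y'$ is connected by Theorem~\ref{finite}(ii). Hence $\Omega_{(0.1,0.9)}$ is connected. So every component of $Y'$ accumulates at the removed set, and therefore meets $T(W)$. In $Y$, the set $T(W)$ is identified with $W$. Each point of $W$ is joined to $X_{(0.1,0.9)}$ by a fibre of $r$ lying in $W$. Thus $Y$ is connected, and $Y\cong\M$ by Lemma~\ref{omega} and (M1).

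Let $H$ be the equivalence relation on $Y$ induced by $\cG$, with the topology for which $\cG|_{Y'}\to H$ is a local homeomorphism. It is a minimal principal groupoid. The set $\Omega_{(0.5,0.7)}$ is not affected by the gluing.

Let $a\in C_c(\Omega)$ be the piecewise linear function of $h\circ r$ which vanishes outside $\Omega_{(0.1,0.9)}$, equals $1$ on $\Omega_{[0.3,0.7]}$, and is linear in between. Let $v\in C_c(T)$ equal $1$ over $\Omega_{[0.1,0.9]}$. Then $v^*va=a$ and $av=v$. The function $\xi=(a-vav^*)^{1/2}$ is positive exactly on $Y'$, and $\xi^2$ sums to $1$ over each fibre of $Y'\to Y$. Therefore
\[
F\longmapsto\big(\gamma\mapsto\xi(r(\gamma))\,F([\gamma])\,\xi(s(\gamma))\big)
\]
is a $*$-homomorphism $C_c(H)\to C^*_r(\cG)$. It intertwines the regular representations by the isometries given by $\xi$. So it extends to an isomorphism of $C^*_r(H)$ onto $eC^*_r(\cG)e$, where $e$ is the image of $1$. Explicitly,
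\[
e=a-vav^*+vy+y^*v^*,
\]
where $y$ is $(a-a^2)^{1/2}$ on $\Omega_{(0.1,0.3)}$ and $S(a-a^2)^{1/2}$ on $\Omega_{(0.7,0.9)}$.

Define $e_0$ by the same formula with $y=(a-a^2)^{1/2}$. As in \cite{BC}, $w=(1-a)^{1/2}-va^{1/2}$ is an isometry in the unitization, and $1-ww^*=e_0$. Hence $[e_0]=0$.

The function $h\circ r$, the bisection $S$ and the element $v$ define a homomorphism from $M_2(C_0((0.7,0.9)\times\T))$ to $C^*_r(\cG)$. Its image contains $e-e_0$. The projections $e$ and $e_0$ multiply this image into itself, acting as
\[
\begin{pmatrix}a&\bar z\sqrt{a-a^2}\\ z\sqrt{a-a^2}&1-a\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&\sqrt{a-a^2}\\ \sqrt{a-a^2}&1-a\end{pmatrix}.
\]
The relative class of these two projections is the Bott generator of $K_0(C_0((0.7,0.9)\times\T))$. So $[e]=\pm u$ by Theorem~\ref{finite}(iii). By Lemma~\ref{toeplitz}, $C^*_r(H)$ is a unital UCT Kirchberg algebra with invariant $(K_0(A),\pm[1_A],K_1(A))$. The sign does not affect the isomorphism class of this triple, so $C^*_r(H)\cong A$.
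\end{proof}

\section{Constructing continuum many non-conjugate C*-diagonals}

We now vary $\Pi$. Fix a family of continuum many infinite sets of odd primes with pairwise finite intersections. We say that a groupoid \emph{detects} $\Pi$ if it has an open bisection $S$ and a non-empty open set $O$ of units with the following properties. The closure $\bar O$ is a compact subset of $s(S)$, we have $S(O)=O$, and every minimal closed $S$-invariant subset of $\bar O$ is a $\Pi$-odometer.

\begin{lemma}\label{detect}
A groupoid detects only countably many members of the family.
\end{lemma}

\begin{proof}
By compactness, $S$ can be shrunk to a finite union of sets from a fixed countable basis. So it suffices to consider a single $S$. Let $O$ and $O'$ belong to different members $\Pi$ and $\Pi'$. If they met, then $\bar O\cap\bar O'$ would contain a minimal set which is both a $\Pi$-odometer and a $\Pi'$-odometer. This is impossible, since $\Pi\cap\Pi'$ is finite. A second countable space contains only countably many disjoint non-empty open sets.
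\end{proof}

\begin{lemma}\label{detects}
The groupoids of Theorem~\ref{finite} and Proposition~\ref{compact} detect $\Pi$, with $\bar O$ a proper subset of the unit space.
\end{lemma}

\begin{proof}
For Theorem~\ref{finite}, take $O=h^{-1}((0.55,0.65))$ and use (i). For Proposition~\ref{compact}, take $O=\Omega_{(0.55,0.65)}$. If a path has first edge $(k,g,x)$, then its iterates under $S$ have first edges $(k,S^ng,x)$. The arrows $S^ng$ are distinct and have the same source, so they leave every compact subset of $G$. Hence all limit points of such an orbit have length $0$. So every minimal set lies in $X$, and (i) applies again.
\end{proof}

We can now prove the groupoid form of our main results.

\begin{theorem}\label{groupoids}
Let $A$ be a classifiable C*-algebra. Let $Z\subseteq\M$ be a Z-set, which is empty if and only if $A$ is unital. Then there are continuum many pairwise non-isomorphic minimal principal groupoids with unit space $\M\setminus Z$ whose reduced C*-algebras are isomorphic to $A$.
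\end{theorem}

\begin{proof}
By Lemma~\ref{detect}, it suffices to find for each $\Pi$ one such groupoid which detects $\Pi$. If $A$ is unital and has traces, use Theorem~\ref{finite} in case (U), with $\Delta$ the simplex of tracial states, and classification. If $A$ is a unital Kirchberg algebra, use Proposition~\ref{compact}. In both cases Lemma~\ref{detects} applies.

Let $A$ be a non-unital Kirchberg algebra. Apply Proposition~\ref{compact} to a non-zero unital corner of $A$, obtaining $H$. By (M2) and (M3), we may assume that $Z$ is disjoint from the set $\bar O$ of Lemma~\ref{detects}. The reduction of $H$ to $\M\setminus Z$ still detects $\Pi$. Its C*-algebra is a non-unital hereditary subalgebra of the corner. It is therefore stable and isomorphic to $A$.

Finally, let $A$ be non-unital with traces. Choose an increasing approximate unit $(e_n)$ in the Pedersen ideal with $e_1\ne0$. Put $\Delta=\{\tau:\tau(e_1)=1\}$ and $s_n(\tau)=\frac n{n+1}\tau(e_n)$. Theorem~\ref{finite}, in case (N) with $u=0$, gives a groupoid $G$ on $\M\setminus\{\infty\}$ such that $C^*_r(G)$ has the invariant of $A$. By Lemma~\ref{transversal} and (M3), we may assume that $\infty\in Z$, that $Z\cap\bar O=\emptyset$, and that $Z\setminus\{\infty\}$ meets each orbit at most once.

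We claim that every compact $Z_0\subseteq Z\setminus\{\infty\}$ is null for every invariant Radon measure $\mu$. Each orbit meets $O$ in infinitely many points. So, given $N$, we can cut $Z_0$ into finitely many Borel pieces, each of which has $N$ disjoint translates in $O$. Translates of different pieces are disjoint, since they lie in different orbits. Hence $N\mu(Z_0)\le\mu(O)<\infty$ for all $N$, which proves the claim.

The reduction of $G$ to $\M\setminus Z$ detects $\Pi$. Its C*-algebra is a non-unital full hereditary subalgebra of $C^*_r(G)$. So it is classifiable, with the same K-theory, traces and pairing. By the claim, the norms of the traces are also the same. It is therefore isomorphic to $A$.
\end{proof}

Since a C*-diagonal determines its groupoid, Theorem~\ref{groupoids} implies Theorems~\ref{main1} and \ref{main2}, and hence the corollary in the introduction.

\end{document}
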